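\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{question*}{Question}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Automorphism groups of affine Fano varieties without cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a polynomial map whose generic fiber has non-negative logarithmic Kodaira dimension. We prove that its symmetry group is, up to a finite cyclic factor, the automorphism group of a smooth affine Fano variety without cylinders. Consequently, the automorphism group of such a variety can be countable and not finitely generated, and it can contain any braid group. We also find affine Fano threefolds whose automorphism groups are commensurable with $\mathrm{PGL}_2(\Z)$.
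\end{abstract}

\maketitle

\section{Introduction}

All varieties below are complex unless another field is named.

By the work of Gizatullin and Danilov \cite{GD}, an affine surface completed by one smooth curve has an automorphism group that is either algebraic or infinite-dimensional. Cheltsov, Dubouloz and Park \cite{CDP} proposed a setting in which to look for a similar picture in higher dimensions. An \emph{affine Fano variety} is a complement $U=X\setminus S$, where $X$ is a $\Q$-factorial projective variety of Picard rank $1$, the divisor $S$ is prime, the pair $(X,S)$ is purely log terminal, and $-(K_X+S)$ is ample. Their \emph{super-rigid} affine Fano varieties satisfy $\Aut(U)=\Aut(X,S)$ and contain no \emph{cylinder}, that is, no open subset of the form $Z\times\A^1$.

In dimension two, the absence of cylinders already implies super-rigidity (see \cite[Section~3]{CDP}). In dimension three, it is the main evidence for \cite[Conjecture~1.1]{CDP}, which predicts that $\Aut(X\setminus S)$ is finite when $X$ is a smooth cubic threefold and $S$ is a smooth hyperplane section (see \cite{DK}). This leads to a general question.

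\begin{question*}
How far can the automorphism group of an affine Fano variety without cylinders be from a linear algebraic group?
\end{question*}

An elementary example shows that it need not be algebraic, even for cubic threefolds.

\begin{example}\label{example:cubic}
Let $p(w)$ be a polynomial of degree $n\geqslant 3$ such that $p$ and $p-4$ have simple roots. Then the threefold
$$
M_p=\left\{x^2+y^2+z^2-xyz=p(w)\right\}\subset\A^4
$$
is smooth. The Vieta involution $z\mapsto xy-z$ and its two analogues generate a subgroup $W\cong\Z/2*\Z/2*\Z/2$ of $\Aut(M_p)$. For $n=3$, the closure of $M_p$ in $\PP^4$ is a smooth cubic, and the boundary has three singular points of type $\mathrm{A}_2$. Thus $M_p$ is an affine Fano variety. It contains no cylinder, because the cubic is unirational and not rational \cite{CG}.
\end{example}

The difficulty is to bound such groups from above, since no completion is preserved. We do this by finding fibrations that are preserved. For a non-constant $F\in\C[x_1,\ldots,x_N]$, put
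$$
U_F=\left\{z_1^2+z_2^3+z_3^5=F(x)\right\}\subset\A^{N+3}.
$$
In Section~\ref{section:fibrations} we say when $F$ is \emph{twisted}. This is a lower bound for the poles of $F$ in terms of those of $dx_1\wedge\cdots\wedge dx_N$.

\begin{theoremA*}
Let $F$ and $F'$ be twisted polynomials on $\A^N$ with smooth zero schemes. Then $U_F$ and $U_{F'}$ are smooth affine Fano varieties, and every isomorphism $U_F\to U_{F'}$ has the form
$$
(x,z_1,z_2,z_3)\mapsto\left(\psi(x),s^{15}z_1,s^{10}z_2,s^6z_3\right),
$$
where $\psi\in\Aut(\A^N)$ and $s\in\C^*$ satisfy $F'\circ\psi=s^{30}F$.
\end{theoremA*}

For a morphism $f\colon\A^N\to\A^m$, let $\Aut(\A^N,f)$ be the group of all $\psi\in\Aut(\A^N)$ such that $f\circ\psi=f$. Our main result is the following.

\begin{theoremB*}
Let $f\colon\A^N\to\A^m$ be a dominant morphism whose generic fiber has non-negative logarithmic Kodaira dimension. Then there is a smooth affine Fano hypersurface $U\subset\A^{N+3}$ without cylinders such that
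$$
\Aut(U)\cong\Aut\left(\A^N,f\right)\times\boldsymbol{\mu}_{30}.
$$
\end{theoremB*}

A projective Fano variety has a linear algebraic automorphism group and finitely many real forms. For affine Fano varieties both statements fail badly, even in the absence of cylinders.

\begin{corollary}\label{corollary:groups}
Let $\Phi$ be the free group of rank $2$. Each of the following occurs for some smooth affine Fano variety $U$ without cylinders.
\begin{enumerate}
\item The group $\Aut(U)$ contains, with finite index, the kernel of any prescribed homomorphism $\chi\colon\Phi^r\to\Z^k$, and $\dim U=3r+3$. In particular, for every $r\geqslant 1$ this group can be of type $\mathrm{F}_{r-1}$ and not of type $\mathrm{F}_r$.
\item The group $\Aut(U)$ is countable and not finitely generated, $U$ has infinitely many real forms, and $\dim U=6$.
\item The group $\Aut(U)$ contains any prescribed braid group or right-angled Artin group.
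\end{enumerate}
\end{corollary}

In dimension three, the smallest possible, we compute the groups of Example~\ref{example:cubic} for large $n$. Let $\mathfrak{S}_4$ act on $(x,y,z)$ by permutations and even changes of signs.

\begin{theoremC*}
If $n\geqslant 12$, then $M_p$ is an affine Fano threefold without cylinders, and
$$
\Aut(M_p)=\left(W\rtimes\mathfrak{S}_4\right)\times\Aut\left(\A^1,p\right).
$$
In particular, this group is commensurable with $\mathrm{PGL}_2(\Z)$.
\end{theoremC*}

Infinite discrete groups are familiar for log Calabi--Yau varieties. For Markov-type equations see \cite{EH,Ho,HTZ,KV,CPS,Liu}; the descent in Lemma~\ref{lemma:Vieta} is the classical one. Projective varieties with discrete, non-finitely generated automorphism groups and infinitely many real forms are due to Lesieutre \cite{Le} and Dinh and Oguiso \cite{DO}. We borrow their idea of passing to a stabilizer by a blow up, which here becomes an affine modification \cite{KZ}. Affine varieties with infinitely many real forms first appeared in \cite{DFM}. We know of no earlier example of these phenomena among affine Fano varieties without cylinders.

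Theorem~A is modelled on Sarkisov's rigidity theorem for sufficiently twisted conic bundles \cite{Sa} and on the log N\"other--Fano inequality of \cite{CDP}. We replace inversion of adjunction by degree estimates for Jacobians, in the spirit of \cite{SU,Ku}.

The boundaries in our examples are not quasi-smooth, and we do not settle \cite[Conjecture~1.1]{CDP}; Example~\ref{example:cubic} only shows that it cannot be extended to Du Val sections. We also do not determine $\Aut(M_p)$ for $3\leqslant n\leqslant 11$.

\section{Degree functions and completions}\label{section:degree}

A \emph{degree function} on a variety $V$ is a function $\delta=-c\,\mathrm{ord}_E$ on $\C(V)$, where $E$ is a prime divisor on a smooth birational model of $V$ and $c\in\Q_{>0}$. For affine $V$, we call $\delta$ \emph{positive} if $\delta(g)>0$ for all non-constant $g\in\mathcal{O}(V)$.

Let $\tau$ be a local equation of $E$. For a nonzero rational $p$-form $\eta$, put $\delta(\eta)=cj$, where $j$ is the least integer such that $\tau^j\eta$ is a section of $\Omega^p(\log E)$ at the generic point of $E$. Then
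\begin{equation}\label{eq:rules}
\delta(g\eta)=\delta(g)+\delta(\eta),\qquad
\delta(\eta\wedge\eta')\leqslant\delta(\eta)+\delta(\eta'),\qquad
\delta(dg)\leqslant\delta(g).
\end{equation}
For a volume form $\omega$, the number $-\delta(\omega)$ is the log discrepancy at infinity, as used for instance in \cite{Wu}.

Let $\pi\colon V\to V'$ be dominant. The restriction $\delta'$ of $\delta$ to $\C(V')$ is either trivial or a degree function. In the latter case $\delta(\pi^*\eta)\leqslant\delta'(\eta)$, because logarithmic forms pull back to logarithmic forms.

Let $U=\{H=0\}$ be a smooth affine hypersurface and let $\omega$ be its residue volume form. Give the variables positive integer weights $q_i$. Let $H_0$ be the top component of $H$, of degree $q$, and put $C=\{H_0=0\}$. For $g\in\mathcal{O}(U)$, let $\delta_0(g)$ be the least weighted degree of a polynomial representing $g$.

\begin{lemma}\label{lemma:completion}
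Suppose that $C$ is normal with rational singularities and that $\sum q_i>q$.
\begin{enumerate}
\item The function $\delta_0$ is a positive degree function, and $\delta_0(\omega)=\sum q_i-q$. In particular, all units on $U$ are constant, so $\omega$ is the only nowhere vanishing volume form up to scaling.
\item If $\mathrm{Cl}(U)$ is torsion, then $U$ is an affine Fano variety. If moreover $U$ contains a cylinder, then it has a nontrivial $\mathbb{G}_a$-action.
\end{enumerate}
\end{lemma}

\begin{proof}
Homogenize $H$ with a variable $t$ of weight $1$. We get a weighted projective hypersurface $X\supset U$ with prime boundary $S$. Its affine cone $\widehat{X}$ satisfies $\{t=0\}=C$ and $\widehat{X}\setminus C\cong U\times\mathbb{G}_m$.

The valuation $\mathrm{ord}_C$ restricts to $-\delta_0$ on $\C(U)$, so $-\delta_0$ is a positive multiple of $\mathrm{ord}_S$. Up to sign, the residue form of $\widehat{X}$ is $t^{\sum q_i-q}\,\omega\wedge dt$, and it has order zero along $C$. At the generic point of $C$, the form $dt/t$ generates the relative logarithmic differentials of $(\widehat{X},C)$ over $(X,S)$. This gives (1).

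The singularities of $C$ are Gorenstein and rational, hence canonical. So $(\widehat{X},C)$ is purely log terminal by inversion of adjunction \cite[Theorem~5.50]{KM}. The same holds for the slices obtained by setting one coordinate equal to $1$. Finite quotients of these slices cover $X$, and the quotient maps are unramified outside $S$. Hence $(X,S)$ is purely log terminal \cite[Proposition~5.20]{KM}.

If $\mathrm{Cl}(U)$ is torsion, then the ample $\Q$-Cartier divisor $S$ spans $\mathrm{Cl}(X)\otimes\Q$. By (1), the divisor $K_X+S=\mathrm{div}(\omega)+S$ is a negative multiple of $S$. Thus $U$ is an affine Fano variety.

Finally, an affine cylinder in $U$ is a principal open subset $\{h\neq 0\}$, since $\mathrm{Cl}(U)$ is torsion. The function $h$ is constant along its fibers. Differentiation along the fibers, multiplied by a high power of $h$, is a nonzero locally nilpotent derivation of $\mathcal{O}(U)$ (cf.\ \cite[Proposition~2]{DK}).
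\end{proof}

We will also use Vieta descent. Let $\Bbbk$ be a field of characteristic zero, let $c,t\in\Bbbk$ with $t\neq0$, and put
\begin{equation}\label{eq:H}
H(x,y,z)=x^2+y^2+z^2+c(xy+yz+zx)-txyz.
\end{equation}
The involution $\sigma_3$ that replaces $z$ by $z^*=txy-cx-cy-z$ preserves $H$. So do its analogues $\sigma_1$ and $\sigma_2$. By induction, after a nonempty reduced word has been applied to $(x,y,z)$, the degree of the entry changed last is the sum of the degrees of the other two. Hence these involutions generate $W=\Z/2*\Z/2*\Z/2$, and no nontrivial element of $W$ is affine.

\begin{lemma}\label{lemma:Vieta}
Let $R$ be a domain over $\Bbbk$. Let $-\delta$ be a discrete valuation of its fraction field, trivial on $\Bbbk$, with $\delta>0$ on $R\setminus\Bbbk$. Every algebraically independent triple in $R$ has a $W$-transform $(x,y,z)$ such that
$$
\delta(x)+\delta(y)+\delta(z)\leqslant\delta\left(H(x,y,z)\right).
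$$
\end{lemma}

\begin{proof}
Take a transform that minimizes the left hand side, and assume that $\delta(x)\leqslant\delta(y)\leqslant\delta(z)$. If the inequality fails, then $txyz$ cancels against the quadratic part of $H$. Therefore
$$
\delta(H)<\delta(x)+\delta(y)+\delta(z)\leqslant2\delta(z),
$$
and in particular $\delta(y)<\delta(z)$. The identity $zz^*=x^2+cxy+y^2-H$ now gives $\delta(z^*)<\delta(z)$, contradicting minimality.
\end{proof}

\section{Twisted fibrations}\label{section:fibrations}

This section proves Theorem~A. Put $B=\C[x_1,\ldots,x_N]$ and $\Omega=dx_1\wedge\cdots\wedge dx_N$, and let $K$ be the fraction field of $B$.

\begin{definition}
A non-constant polynomial $F\in B$ is \emph{twisted} if $\delta(F)\geqslant 60\,\delta(\Omega)$ for every positive degree function $\delta$ on $\A^N$.
\end{definition}

Fix a non-constant $F\in B$ with smooth zero scheme. Then $U_F$ is smooth. Put $R=\mathcal{O}(U_F)$. Up to nonzero constant factors, the volume form of $U_F$ is
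\begin{equation}\label{eq:omega}
\omega=\frac{\Omega\wedge dz_2\wedge dz_3}{z_1}
=\frac{\Omega\wedge dz_1\wedge dz_3}{z_2^2}
=\frac{\Omega\wedge dz_1\wedge dz_2}{z_3^4}.
\end{equation}

\begin{lemma}\label{lemma:UF}
The variety $U_F$ is an affine Fano variety with torsion class group. It has a positive degree function $\delta_0$ such that $\delta_0(x_i)=30$ and $\delta_0(\omega)=30N+\deg F$.
\end{lemma}

\begin{proof}
Let $n=\deg F$. Give each $x_i$ weight $30$, and give $z_1,z_2,z_3$ the weights $15n,10n,6n$. The resulting cone $C$ is flat over $\A^N$, and its fibers are smooth or have a singularity of type $\mathrm{E}_8$. So it has rational singularities by \cite{El}. By Lemma~\ref{lemma:completion}, it remains to check that $\mathrm{Cl}(U_F)$ is torsion.

All fibers of $U_F\to\A^N$ are geometrically integral, so $\mathrm{Cl}(U_F)$ is the Picard group of the generic fiber. Let $L=K(s)$ with $s^{30}=F$. This extension has degree $30$, because $F$ is squarefree. Over $L$, the generic fiber becomes $\Sigma_L$, where $\Sigma=\{z_1^2+z_2^3+z_3^5=1\}$. The surface $\Sigma$ is rational, being open in a del Pezzo surface of degree $1$. Hence $\mathrm{Pic}(\Sigma_L)=\mathrm{Pic}(\Sigma)$.

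The Galois automorphism $s\mapsto -s$ acts on this group as the involution $z_1\mapsto-z_1$. The quotient of $\Sigma$ by this involution is $\A^2$, so invariant classes are torsion. The kernel of the base change from $K$ to $L$ is torsion as well.
\end{proof}

Every $g\in R$ can be written uniquely as $P+Qz_1$ with $P,Q\in B[z_2,z_3]$. Let $k(g)$ be the degree of this expression when $z_1,z_2,z_3$ have weights $15,10,6$ and $B$ has weight $0$. Lemma~\ref{lemma:completion}(1), applied to the generic fiber, shows that $k$ is a degree function with $k(\Omega)=0$ and $k(\omega)=1$. Note that $k(g)\geqslant6$ whenever $g\notin B$.

The following estimate plays the role of the N\"other--Fano inequality.

\begin{proposition}\label{prop:inequality}
Let $\delta$ be a degree function on $U_F$ that is non-negative on $B\setminus\{0\}$. Put $a=\delta(\omega)$, $b=\delta(\Omega)$ and
$$
\rho=\max\left\{\frac{\delta(z_1)}{15},\frac{\delta(z_2)}{10},\frac{\delta(z_3)}{6}\right\}.
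$$
Then $30\rho\geqslant\delta(F)$ and $\rho\geqslant a-b$. Moreover, every nonzero $g\in R$ satisfies
$$
\delta(g)\geqslant\frac{k(g)}{3}\left(\rho-2b+2a\right).
$$
\end{proposition}

\begin{proof}
The equation of $U_F$ gives $30\rho\geqslant\delta(F)$. Put $\epsilon=\rho+b-a$ and
$$
e_1=15\rho-\delta(z_1),\qquad e_2=10\rho-\delta(z_2),\qquad e_3=6\rho-\delta(z_3).
$$
The three expressions in \eqref{eq:omega}, together with \eqref{eq:rules}, give
$$
\epsilon\geqslant e_2+e_3-e_1,\qquad
\epsilon\geqslant e_1+e_3-2e_2,\qquad
\epsilon\geqslant e_1+e_2-4e_3.
$$
All the $e_i$ are non-negative and one of them is zero. Hence $\epsilon\geqslant e_1\geqslant0$, and in particular $\rho\geqslant a-b$.

Let $\partial_2,\partial_3$ be the $K$-derivations of $\C(U_F)$ that extend $\partial/\partial z_2$ and $\partial/\partial z_3$ on $K(z_2,z_3)$. We have $(\partial_2h)z_1\omega=\Omega\wedge dh\wedge dz_3$, and similarly for $\partial_3$. Since $\epsilon+e_1\leqslant 2\epsilon$, this yields
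\begin{equation}\label{eq:derivatives}
\delta(\partial_2h)\leqslant\delta(h)-10\rho+2\epsilon,\qquad
\delta(\partial_3h)\leqslant\delta(h)-6\rho+2\epsilon.
\end{equation}

For $T=\sum c_{ij}z_2^iz_3^j\in B[z_2,z_3]$, put
$$
|T|=\max\left\{\delta(c_{ij})+(10i+6j)\rho\right\}.
$$
Clearly $\delta(T)\leqslant|T|$. Taylor's formula reads
$$
c_{ij}=\sum_{u,v\geqslant0}\frac{(-z_2)^u(-z_3)^v}{i!\,j!\,u!\,v!}\,\partial_2^{i+u}\partial_3^{j+v}T.
$$
If $T$ has total degree at most $l$ in $z_2,z_3$, then only derivatives of order at most $l$ contribute. So \eqref{eq:derivatives} gives
\begin{equation}\label{eq:Taylor}
|T|\leqslant\delta(T)+2l\epsilon.
\end{equation}

Now write $g=P+Qz_1$, and put $k=k(g)$ and $\nu=\max\{|P|,|Q|+15\rho\}$. Since $\delta$ is non-negative on $B\setminus\{0\}$, we have $\nu\geqslant k\rho$. Consider the norm
$$
T=g\,(P-Qz_1)=P^2+Q^2\left(z_2^3+z_3^5-F\right).
$$
Its weighted degree is at most $2k$, so its total degree is at most $k/3$.

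We claim that $|T|=2\nu$. The graded ring of $|\cdot|$ is the domain $(\mathrm{gr}_\delta B)[z_2,z_3]$. In it, the leading form of $P^2$ has even degree in $z_2$. The leading form of the second summand has odd degree in $z_2$, because $\delta(F)\leqslant30\rho$. The two cannot cancel, which proves the claim.

Since $\delta(P-Qz_1)\leqslant\nu$, inequality \eqref{eq:Taylor} gives $2\nu\leqslant\delta(g)+\nu+\frac23k\epsilon$. Therefore
$$
\delta(g)\geqslant k\rho-\frac23k\epsilon=\frac k3\left(\rho-2b+2a\right).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~A]
The first assertion is Lemma~\ref{lemma:UF}. Use the given isomorphism to identify $\mathcal{O}(U_{F'})$ with $R$, and mark the objects attached to $F'$ with primes. The forms $\omega$ and $\omega'$ are proportional.

Apply Proposition~\ref{prop:inequality} to $\delta=\delta_0'$. Its restriction to $K$ is a positive degree function and $F$ is twisted, so $30\rho\geqslant\delta(F)\geqslant60b$. Thus every $g\in R\setminus B$ satisfies
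$$
\delta_0'(g)\geqslant4\,\delta_0'(\omega)>30.
$$
Since $\delta_0'(x_i')=30$, we get $B'\subset B$. By symmetry $B'=B$, and this defines $\psi$.

Next apply the proposition to $\delta=k'$. Now $a=1$ and $b=0$, so $\rho\geqslant1$ and $k'\geqslant k$ on $R$. By symmetry $k'=k$.

The $B$-module $\{k\leqslant15\}$ has the basis $1,z_3,z_2,z_3^2,z_1$, whose elements have distinct degrees. The primed elements form another such basis. The transition matrix is triangular, so its diagonal entries are units of $B$. Hence
$$
z_3'=\gamma z_3+c_0,\qquad z_2'=\beta z_2+c_1z_3+c_2,\qquad z_1'=\alpha z_1+P
$$
with $\alpha,\beta,\gamma\in\C^*$, $c_i\in B$ and $P\in B[z_2,z_3]$.

Substitute these expressions into the primed equation and eliminate $z_1^2$. The coefficient of $z_1$ gives $P=0$. Then that of $z_2^2$ gives $c_1=c_2=0$, and that of $z_3^4$ gives $c_0=0$. What remains is $\alpha^2=\beta^3=\gamma^5$ and $F'\circ\psi=\alpha^2F$. Put $s=\beta\gamma/\alpha$.
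\end{proof}

\section{Symmetries of polynomial maps}\label{section:symmetries}

To prove Theorem~B, we encode $f=(f_1,\ldots,f_m)$ in a single twisted polynomial. Write $df=df_1\wedge\cdots\wedge df_m$.

\begin{lemma}\label{lemma:Kodaira}
Under the hypotheses of Theorem~B, there is an integer $C\geqslant0$ such that every positive degree function $\delta$ on $\A^N$ satisfies
$$
\delta(\Omega)\leqslant\delta(df)+C\max_j\delta(f_j).
$$
\end{lemma}

\begin{proof}
Choose a smooth completion $Y$ of $\A^N$, with simple normal crossing boundary $D$, on which $f$ extends to a morphism $\bar f\colon Y\to\PP^m$. Consider the coherent sheaf of rational top forms
$$
\mathcal{I}=df\wedge\Omega_Y^{N-m}(\log D).
$$
Let $\mathcal{I}^l$ be the sheaf of rational $l$-canonical forms generated by products of $l$ sections of $\mathcal{I}$. By generic smoothness, $\mathcal{I}=\mathcal{O}_Y(K_Y+D)$ over a dense open subset of $\A^m$.

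By hypothesis, for some $l\geqslant1$ the sheaf $\mathcal{I}^l$ has a nonzero section $g\,\Omega^{\otimes l}$ over such a subset. After multiplying it by a polynomial in $f$, we may assume that $g\in B$ and that it is a section over all of $\A^m$. It is then a global section of $\mathcal{I}^l(lC\bar f^*H_\infty)$ for some $C$, where $H_\infty=\PP^m\setminus\A^m$.

Evaluate $\delta$ at its center on $Y$. Local sections of $\Omega_Y^{N-m}(\log D)$ have degree at most $0$, and a local equation of $\bar f^*H_\infty$ has degree $-\max_j\delta(f_j)$. Therefore
$$
\delta(g)+l\,\delta(\Omega)\leqslant l\,\delta(df)+lC\max_j\delta(f_j).
$$
Since $\delta(g)\geqslant0$, the lemma follows.
\end{proof}

The next fact is a standard application of Wronskians (cf.\ \cite{NS}).

\begin{lemma}\label{lemma:powers}
If $e\geqslant M^2$, then the $e$-th powers of $M$ pairwise non-proportional nonzero polynomials are linearly independent.
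\end{lemma}

\begin{proof}
Restrict to a general line and take a minimal linear relation among $p_0^e,\ldots,p_s^e$. We may assume that the $p_i$ have no common zero. Put $D=\max\deg p_i>0$ and $T=\sum\deg p_i$.

The Wronskians of any $s$ of the $p_i^e$ are nonzero and proportional to each other. At each point, omit a polynomial that does not vanish there. This shows that the Wronskian has at least $(e-s+1)T$ zeros. Omitting a polynomial of degree $D$ shows that its degree is at most $e(T-D)$. Hence $eD\leqslant(s-1)T\leqslant(s^2-1)D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Choose an even integer $e\geqslant\max\{61(m+C),(4m+1)^2\}$, and put
$$
F=\sum_{j=1}^m\left((2j-1)f_j^e+2j\,(f_j+1)^e\right)-c.
$$
Here $c$ is a nonzero rational number chosen so that the zero scheme of $F$ is smooth.

\medskip

\emph{Claim 1.} The polynomial $F$ is twisted.

\medskip

Let $\delta$ be a positive degree function on $\A^N$. Put $b=\delta(\Omega)$ and $\mu=\max_j\delta(f_j)=\delta(f_i)$. Wedging $dF$ with all the $df_j$ for $j\neq i$ gives $h(f_i)\,df$, where $h$ is a polynomial of degree $e-1$. By \eqref{eq:rules},
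$$
\delta(df)\leqslant m\mu,\qquad \delta(df)\leqslant\delta(F)-(e-m)\mu.
$$
Lemma~\ref{lemma:Kodaira} turns these into $b\leqslant(m+C)\mu$ and $\delta(F)\geqslant b+(e-m-C)\mu$. If $b>0$, then $\delta(F)\geqslant60(m+C)\mu\geqslant60b$. If $b\leqslant0$, there is nothing to prove.

\medskip

\emph{Claim 2.} If $\psi\in\Aut(\A^N)$ and $F\circ\psi=\lambda F$ with $\lambda\in\C^*$, then $\lambda=1$ and $f\circ\psi=f$.

\medskip

Put $f_j'=f_j\circ\psi$. The polynomials $1,f_j,f_j+1$ are pairwise non-proportional, and so are $1,f_j',f_j'+1$. By Lemma~\ref{lemma:powers}, each term of $F\circ\psi$ equals a term of $\lambda F$. The constant terms give $\lambda=1$.

Next, $f_j'=\alpha u$ and $f_j'+1=\beta v$, where $\alpha,\beta\in\C^*$ and $u,v$ are non-constant members of the first list. Since $f_1,\ldots,f_m$ are algebraically independent, we get $\{u,v\}=\{f_i,f_i+1\}$ for some $i$, and $\alpha=\beta=\pm1$. As $e$ is even, the coefficient of $u^e$ in $F$ must be $2j-1$. Thus $u=f_j$, $v=f_j+1$ and $\alpha=1$.

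\medskip

Theorem~A now gives $\Aut(U_F)=\Aut(\A^N,f)\times\boldsymbol{\mu}_{30}$. Suppose that $U_F$ contains a cylinder. By Lemma~\ref{lemma:completion}, it has a nontrivial $\mathbb{G}_a$-action. This action descends to a nontrivial action on $\A^N$ that preserves $f$. Then the generic fiber of $f$ contains a cylinder, which contradicts the hypothesis on its Kodaira dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:groups}]
(1) Take $c=2$ in \eqref{eq:H} and regard $t$ as a variable, so that
$$
H=u^2-t\xi_1\xi_2\xi_3,\qquad u=\xi_1+\xi_2+\xi_3.
$$
Identify $\Phi$ with the subgroup of words of even length in $W$. Let $\mathbf{e}_1,\mathbf{e}_2,\mathbf{e}_3$ be the standard basis. For $t=0$ we have $\sigma_i(\xi)=\xi-2u\,\mathbf{e}_i$, and hence
$$
\sigma_j\sigma_i(\xi)=\xi+2u\,(\mathbf{e}_j-\mathbf{e}_i).
$$
So $\Phi$ acts on the plane $\Pi=\{t=0,u=1\}$ by translations, and its abelianization becomes a lattice of rank $2$ that spans all translations of $\Pi$.

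Take $r$ blocks of variables $\xi$ with a common $t$, and let $H_1,\ldots,H_r$ be the corresponding polynomials. The homomorphism $\chi$ extends to a linear map $\chi_\C$ on the translations of $\Pi^r$. Let $\Lambda\subset\Pi^r$ be the affine subspace with direction $\ker\chi_\C$ through the point $(\frac13,\ldots,\frac13)$. Its stabilizer in $\Phi^r$ is $\ker\chi$.

Let $I\subset\C[t,\xi]$ be the ideal of $\Lambda$. It is generated by $t$ and independent affine functions of $\xi$. So $B=\C[t,\xi][I/t]$ is a polynomial ring in $3r+1$ variables, and $I=tB\cap\C[t,\xi]$. An element of $\Phi^r$ therefore preserves $B$ if and only if it lies in $\ker\chi$.

Consider $f=(t,H_1,\ldots,H_r)$ on $\mathrm{Spec}\,B$. Its generic fiber is a product of complements of anticanonical triangles in smooth cubic surfaces. It has logarithmic Kodaira dimension $0$, so Theorem~B applies. Put $G=\Aut(\mathrm{Spec}\,B,f)$.

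The group $G$ lies in the group $\Gamma$ of $\C(t)$-automorphisms of $\C(t)[\xi]$ that fix every $H_j$. Apply Lemma~\ref{lemma:Vieta} with the total degree. After composition with an element of $W^r$, any element of $\Gamma$ sends each block to a triple of affine functions. The cubic terms of $H_j$ show that this triple is a permutation of $(l_i\xi_i+b_i)_{i=1}^3$, in the variables of the same block. The squares give $l_i=\pm1$, and the mixed quadratic terms then determine the $b_i\in\Q(t)$.

Hence $\Phi^r$ has finite index in $\Gamma$, and $\ker\chi=G\cap\Phi^r$ has finite index in $G$. If $\chi\colon\Phi^r\to\Z$ sends all free generators to $1$, then $\ker\chi$ is of type $\mathrm{F}_{r-1}$ and not of type $\mathrm{F}_r$ \cite{St,Bi}. Both properties pass to overgroups of finite index.

\medskip

(2) Take $r=1$ and let $\chi$ be the abelianization. Then $\Phi'=[\Phi,\Phi]$ is free of infinite rank, so $\Aut(U)$ is countable and not finitely generated.

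The variety $U$ and all elements of $G$ are defined over $\Q$. Every involution in $G$, composed with complex conjugation, gives a real structure on $U$. If two such structures are equivalent, then the involutions are conjugate in $G$.

Let $\tau$ exchange $\xi_2$ and $\xi_3$. The group $G_0=\Phi'\rtimes\langle\tau\rangle$ has finite index in $G$, so it suffices to find infinitely many conjugacy classes of involutions in $G_0$. If the translation vector of $g\in\Phi$ is fixed by $\tau$, then $g\tau g^{-1}\in G_0$. Infinitely many lattice vectors are fixed by $\tau$.

Suppose that two such elements $g\tau g^{-1}$ and $h\tau h^{-1}$ are conjugate in $G_0$. Multiplying the conjugating element by $g\tau g^{-1}$ if necessary, we may assume that it is some $v\in\Phi'$. Then $h^{-1}vg\in\Phi$ commutes with $\tau$. The only reduced words unchanged by exchanging $\sigma_2$ and $\sigma_3$ are $1$ and $\sigma_1$. So $h=vg$, and $g$ and $h$ have the same translation vector.

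\medskip

(3) Let $n\geqslant3$ be odd and put $N=n(n-1)/2$. View $\A^N$ as the space of upper unitriangular matrices $A=(s_{ij})$, that is, of Gram matrices of a bilinear form $\langle\,,\rangle$ in a basis $\mathbf{e}_1,\ldots,\mathbf{e}_n$. The mutations
$$
(\mathbf{e}_i,\mathbf{e}_{i+1})\mapsto(\mathbf{e}_{i+1}-s_{i,i+1}\mathbf{e}_i,\ \mathbf{e}_i)
$$
define an action of the braid group $\mathrm{Br}_n$ on $\A^N$ (see \cite{Bo}). It preserves $\det(A+\lambda A^{T})=\sum f_k\lambda^k$. Put $f=(f_1,\ldots,f_{(n-1)/2})$.

Give $s_{ij}$ the weight $(j-i)(n-j+i)$. A term in the expansion of $f_k$ is given by a permutation $\pi$ and a choice of $k$ rows taken from $\lambda A^T$. Put $d_i=\pi(i)-i+n$ for these rows and $d_i=\pi(i)-i$ for the others. Then $\sum d_i=nk$, and a nonzero term has weight $\sum d_i(n-d_i)$. By strict concavity, the unique term of largest weight has all $d_i=k$.

Thus $f_k$ has degree $n$, and its initial monomial is the product of the $s_{ij}$ with $j-i\in\{k,n-k\}$. The product of these initial monomials contains every variable exactly once. It follows that $f$ is dominant. Moreover, the anticanonical divisor in $\PP^N$ formed by $\{\prod f_k=0\}$ and the hyperplane at infinity degenerates to the toric boundary under a one-parameter subgroup. By semicontinuity it is log canonical (this argument follows \cite{Kn}).

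Hence $\Omega/\prod f_k$ has logarithmic poles on every smooth model, and $\Omega/df$ is a nonzero logarithmic top form on the generic fiber of $f$. So Theorem~B applies to $f$.

It remains to see that $\mathrm{Br}_{n-1}\subset\mathrm{Br}_n$ acts faithfully. Suppose that $\beta\in\mathrm{Br}_{n-1}$ acts trivially. For $i<n$, the mutated vector $\mathbf{e}_i'$ is a combination of $\mathbf{e}_1,\ldots,\mathbf{e}_{n-1}$ with coefficients independent of the $s_{jn}$. So the identity $\langle\mathbf{e}_i',\mathbf{e}_n\rangle=s_{in}$ forces $\mathbf{e}_i'=\mathbf{e}_i$.

Now set all $s_{ij}=-2$. By the faithfulness of the Tits representation, the reflections in $\mathbf{e}_1,\ldots,\mathbf{e}_{n-1}$ for the form $A+A^T$ generate a free product of copies of $\Z/2$. Mutations act on these generators by Artin's formulas, and this action of $\mathrm{Br}_{n-1}$ is faithful \cite{BH}. Hence $\beta=1$. Finally, every right-angled Artin group embeds in a braid group \cite{KK}.
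\end{proof}

\section{Markov threefolds}\label{section:Markov}

This section proves Theorem~C. Put $R=\mathcal{O}(M_p)$ and
$$
\omega=\frac{dw\wedge dx\wedge dy}{2z-xy}.
$$
The morphism $\pi=(w,x)\colon M_p\to\A^2$ has fibers
\begin{equation}\label{eq:conic}
y^2-xyz+z^2=p(w)-x^2.
\end{equation}
The singular fibers lie exactly over the irreducible curve $x^2=p(w)$. The locus of disconnected fibers is dense in the pair of lines $x=\pm2$.

\begin{lemma}\label{lemma:Markov-Fano}
The threefold $M_p$ is an affine Fano variety with finite class group. The weights $1$ for $w$ and $n/3$ for $x,y,z$ define a degree function $\delta_0$ with $\delta_0(\omega)=1$.
\end{lemma}

\begin{proof}
The function $p-4$ has a simple zero on each of the three curves above, and it equals $x^2-4$ on the first one. So \eqref{eq:conic} is integral over the generic point of every curve in $\A^2$. Hence $\mathrm{Cl}(M_p)$ is the Picard group of the generic fiber. This fiber is a conic minus a point of degree $2$, so the group is finite.

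Apply Lemma~\ref{lemma:completion} with three times the given weights. The top component of the equation is a combination of $xyz$ and $w^n$, which defines a normal toric variety.
\end{proof}

\begin{lemma}\label{lemma:conic}
Let $n\geqslant12$. Let $\delta$ be a positive degree function on $M_p$ such that $\delta(\omega)=1$, $\delta(w)\geqslant1$ and $3\delta(x)\leqslant n\delta(w)$. Then $\delta(g)\geqslant2$ for every $g\in R\setminus\C[w,x]$.
\end{lemma}

\begin{proof}
Define a derivation $D$ by $D(h)\,\omega=dw\wedge dx\wedge dh$. Then $Dy=2z-xy$ and $Dz=xz-2y$. By \eqref{eq:rules},
$$
\delta(Dh)\leqslant\delta(h)+\delta(w)+\delta(x)-1.
$$
So $D$ extends to the completion of $\C(M_p)$ with respect to $\delta$. Since $\delta(x)>0$, the completion contains $s=\sqrt{x^2-4}$, and $\delta(s)=\delta(x)$. The derivation $\theta=D/s$ raises $\delta$ by at most $\delta(w)-1$.

Put $\lambda_\pm=(x\pm s)/2$ and $Y_\pm=y-\lambda_\pm z$. Then
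$$
\theta Y_\pm=\pm Y_\pm,\qquad Y_+Y_-=p-x^2,\qquad
sy=\lambda_+Y_--\lambda_-Y_+,\qquad sz=Y_--Y_+.
$$

Write $g$ as a polynomial in $y,z$ over $\C[w,x]$ of degree at most $1$ in $z$. Let $k\geqslant1$ be its total degree in $y,z$, and let $y^{k-1}(\alpha y+\beta z)$ be its top form. Expressing $y,z$ through $Y_\pm$, we get $g=\sum_{j=-k}^kg_j$ with $\theta g_j=jg_j$, and
$$
g_kg_{-k}=(-1)^k\left(\alpha^2+x\alpha\beta+\beta^2\right)\left(\frac{p-x^2}{x^2-4}\right)^k.
$$
The polynomial $\alpha^2+x\alpha\beta+\beta^2$ is nonzero, because $x^2-4$ is not a square in $\C(w,x)$. Therefore
$$
\delta(g_kg_{-k})\geqslant k\left(n\delta(w)-2\delta(x)\right)\geqslant\frac{kn}{3}\delta(w)\geqslant4k\delta(w).
$$

On the other hand, each $g_{\pm k}$ is obtained by applying to $g$ a polynomial in $\theta$ of degree $2k$ with constant coefficients. Hence
$$
\delta(g_kg_{-k})\leqslant2\delta(g)+4k\left(\delta(w)-1\right).
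$$
The two estimates give $\delta(g)\geqslant2k$.
\end{proof}

The proof also shows that $Dg\neq0$ for $g\in R\setminus\C[w,x]$. Thus $\C[w,x]$ is the kernel of a derivation of $R$, and so it is algebraically closed in $R$.

\begin{proof}[Proof of Theorem~C]
Let $w',x',y',z'$ be the images of the coordinates under an automorphism of $R$. Let $\delta$ be the corresponding image of $\delta_0$. Then $\delta(\omega)=\delta(w')=1$, and $\delta\geqslant1$ on non-constant functions. By Lemma~\ref{lemma:Vieta}, after replacing $(x,y,z)$ by a transform under $W\rtimes\mathfrak{S}_4$, we have
\begin{equation}\label{eq:reduced}
\delta(x)\leqslant\delta(y)\leqslant\delta(z),\qquad
\delta(x)+\delta(y)+\delta(z)\leqslant n\delta(w).
\end{equation}
Lemma~\ref{lemma:conic} then gives $w'\in\C[w,x]$. By symmetry $w\in\C[w',\tilde x]$, where $\tilde x$ is the first entry of some transform of $(x',y',z')$.

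Suppose that $w$ and $w'$ are algebraically independent. Then $\C[w,x]$ and $\C[w',\tilde x]$ both equal the algebraic closure of $\C[w,w']$ in $R$, so they define the same morphism $\pi$. Comparing the loci of disconnected fibers, we get $\tilde x=\pm x$. Hence $w'=\alpha w+\beta(x)$ with $\alpha\in\C^*$. Comparing the loci of singular fibers, we see that $p(w')-x^2$ is proportional to $p(w)-x^2$. The coefficient of $w^{n-1}$ shows that $\beta$ is constant, a contradiction.

So $w'\in\C[w]$. Since $\delta(w')=1\leqslant\delta(w)$, the function $w'$ is affine in $w$ and $\delta(w)=1$. Every function outside $\C[w']=\C[w]$ has degree at least $n/3$. By \eqref{eq:reduced}, the degrees of $x,y,z$ are all equal to $n/3$. Therefore
$$
(x,y,z)=L(x',y',z')+b(w),
$$
where $L$ is a constant matrix and $b\in\C[w]^3$. The matrix $L$ is invertible, because no nonzero linear combination of $x,y,z$ lies in $\C[w]$.

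This change of variables is an automorphism of $\A^4$, so it multiplies the equation of $M_p$ by some $\lambda\in\C^*$. The cubic terms in $x',y',z'$ show that $L$ is a monomial matrix, say with entries $l_1,l_2,l_3$, and that $l_1l_2l_3=\lambda$. The mixed quadratic terms give $b=0$, and the squares give $l_i^2=\lambda$. Hence $\lambda=1$, $L\in\mathfrak{S}_4$ and $p(w')=p(w)$.

This proves the formula for $\Aut(M_p)$. The group is countable, so $M_p$ contains no cylinder by Lemmas~\ref{lemma:completion} and~\ref{lemma:Markov-Fano}.
\end{proof}

\end{document}
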